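# A short proof of the stability of power-law profiles in a nonlocal electroporation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niethammer, Pohl and Velázquez proved local stability of the power-law self-similar profiles of a nonlocal drift–diffusion model for electroporation. We give a short, self-contained proof, consisting of one application of the maximum principle and the integration of two scalar linear ODEs. It needs no assumption on derivatives of the data, and it gives convergence uniformly on the whole half-line. We obtain the stated decay rate of the first moment for all parameters for which that rate is true. For the remaining parameters we show that the stated rate is false, and we prove the sharp one.

## 1. Introduction

Fix $\beta,\mu>0$ and $\gamma\in(0,\frac12)$. For $x>0$ and $t>t_0$ consider
$$
\partial_tf=\partial_x^2f+\partial_x\big((1-bx)f\big),\qquad f(0,t)=\mu,\qquad b(t)=\frac{\beta}{1+n(t)^2},\qquad n(t)=\int_0^\infty xf\,dx. \tag{1}
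$$
The *transport problem* is (1) without the term $\partial_x^2f$ and without the boundary condition. Put
$$
\theta=1+\frac1{2\gamma},\qquad N_*=\sqrt{\frac{\beta}{1-\gamma}},\qquad c_*=N_*\gamma^2(\theta-1)(\theta-2),
$$
$$
f_*(x,t)=c_*t^{-3/2}\Big(1+\frac{\gamma x}{t}\Big)^{-\theta},\qquad N(t)=\frac{n(t)}{\sqrt t}.
$$
The self-similar profile $f_*$ has first moment $N_*\sqrt t$. For $\varepsilon>0$ and $c_0\ge0$ we consider data with
$$
|f(x,t_0)-f_*(x,t_0)|\le c_0\,t_0^{-3/2}\Big(1+\frac{\gamma x}{t_0}\Big)^{-\theta-\varepsilon}+t_0^{1/2-\varepsilon\gamma}e^{-x/2}. \tag{H}
$$
We write $\delta=c_0+t_0^{-\varepsilon\gamma}$. Thus $\delta$ is small exactly when $c_0$ is small and $t_0$ is large.

### Previous results

The main theorem of Niethammer, Pohl and Velázquez [1, Theorem 1.3] is written in the variables $y=x/t$, $\tau=\log t$, $F=t^{3/2}f$. In the original variables it makes the following assertion.

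Let $0<\varepsilon\le\frac1{2\gamma}$. Suppose that $f(\cdot,t_0)-f_*(\cdot,t_0)$ is a sum of two functions bounded by the two terms in (H), and that the first also satisfies a weighted bound on its second derivative. If $\delta$ is small, then
$$
|N(t)-N_*|\le C\delta\,(t_0/t)^{\varepsilon\gamma}\qquad(t\ge t_0), \tag{2}
$$
and, uniformly for $x/t$ in compact subsets of $[0,\infty)$,
$$
\frac{f-f_*-\mu e^{-x}}{e^{-x}+f_*}\longrightarrow0\qquad(t\to\infty). \tag{3}
$$

The proof in [1] expands $b$ about its self-similar value and uses Duhamel's formula to derive a perturbed Volterra equation for $N-N_*$. It estimates the kernel, proves a stability lemma for that equation, and compares the parabolic and transport propagators. It then identifies the limit using a second Duhamel formula, a higher-order boundary corrector and an argument of Carr and Penrose [3].

We know of no other proof. The same authors later proved stability of self-similar solutions for a related first-order model [2], referring to [1] for the equation with diffusion. A diffusive version of the Carr–Penrose model, in which the first moment is conserved, is studied in [4].

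### Results

**Theorem A.** *Let $0<\varepsilon\le\frac1{2\gamma}$. There are $\delta_*,C>0$, depending only on $\beta,\mu,\gamma,\varepsilon$, with the following property. Let $f$ solve (1), assume (H) with $\delta\le\delta_*$, and put*
$$
\Delta(t)=\delta\,(t_0/t)^{\varepsilon\gamma}+t_0^{-1}(t_0/t)^{2\gamma}.
$$
*Then for all $t\ge t_0$ and $x\ge 0$,*
$$
|N(t)-N_*|\le C\Delta(t), \tag{4}
$$
$$
|f-f_*-\mu e^{-x}|\le C\Delta(t)f_*+C\delta\,t_0^{3/2}t^{-1}e^{-x/2}. \tag{5}
$$
*Moreover, (3) holds uniformly in $x\in[0,\infty)$.*

If $\varepsilon\le2$, which is automatic when $\gamma\ge\frac14$, the second term of $\Delta$ is at most the first, so (4) is exactly (2). If $\varepsilon>2$, the second term cannot be removed.

**Theorem B.** *Let $2<\varepsilon\le\frac1{2\gamma}$. For every solution as in Theorem A, the limit*
$$
\lim_{t\to\infty}(t/t_0)^{2\gamma}\big(N(t)-N_*\big)
$$
*exists and lies between $C^{-1}t_0^{-1}$ and $Ct_0^{-1}$. In particular, (2) is false in this range.*

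The restriction on $\varepsilon$ is also implicit in [1]. Its Lemma 3.2 requires $\lambda<\frac32+2\gamma$, and Step 2 of its Section 3.3 applies that lemma with $\lambda=\frac32+\varepsilon\gamma$.

Thus Theorem A contains every assertion of [1, Theorem 1.3] except the rate (2) for $\varepsilon>2$. That rate is false, and (4) is its sharp replacement. The argument also gives the companion result [1, Theorem 1.2].

**Theorem C.** *Let $0<\varepsilon<\frac{1-\gamma}{\gamma}$. If $f$ solves the transport problem and satisfies (H) with $\delta$ small enough, then (2) holds and $t^{3/2}\sup_{x\ge0}|f-f_*|\to0$.*

### What is new

We compare $f$ with the profile transported by the *actual* coefficient $b(t)$. This profile has the same shape as $f_*$ and is described by two scale parameters. In a suitable time variable, the parameters satisfy an exact triangular system of linear ODEs, forced by the relative error in the first moment. One barrier controls that error and the boundary layer together. No Duhamel formula, propagator estimate, Volterra equation or separate identification of the limit is needed.

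The complete proof of Theorem A is in Sections 2–4. The removal of the derivative hypothesis, the estimate (5) and Theorem B are also new.

The use of affine characteristics goes back to [3]. From [1] we take the ideas of subtracting $\mu e^{-x}$, of using a barrier made of a power and an exponential, and of closing by continuity. No result of these papers is used.

### Conventions

Constants $C,c>0$ depend only on $\beta,\mu,\gamma,\varepsilon$, and $A\asymp B$ means $cB\le A\le CB$. By decreasing $\delta_*$ we may assume that $t_0$ exceeds any given constant.

Call a function *regular* if it is bounded on bounded time intervals, is $C^{2,1}$ for $x>0$, $t>t_0$, is continuous up to $x=0$ for $t>t_0$, and takes its initial value in $L^1_{\rm loc}$. A solution of (1) is a regular function satisfying (1) whose first moment is finite and continuous on $[t_0,\infty)$. As in [1], the solution is taken as given. No sign or compatibility condition is imposed. The transport problem is solved along characteristics.

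## 2. Exact identities

Given the solution, and hence $b$, define the linear operators
$$
D=\partial_t-(1-bx)\partial_x,\qquad L=D+b-\partial_x^2.
$$
Then (1) gives $Lf=0$. Define a length $\ell(t)$ and a clock $s(t)$ by
$$
\ell'=\gamma+b\ell,\qquad s'=s/\ell,\qquad \ell(t_0)=s(t_0)=t_0. \tag{6}
$$
Both exist for all $t\ge t_0$ and are increasing. The self-similar value $b=(1-\gamma)/t$ would give $\ell=s=t$.

**Transported powers.** Let
$$
a=\frac{t_0}{\ell}\Big(\frac s{t_0}\Big)^{\gamma},\qquad \zeta=\frac{a(\ell+\gamma x)}{t_0}.
$$
By (6), $Da=-ba$ and $D(\ell+\gamma x)=b(\ell+\gamma x)$, so $D\zeta=0$. Hence $D+b$ annihilates every function of the form $a\,\Phi(\zeta)$. In particular, for $k\ge0$ it annihilates
$$
\psi_k:=t_0^{-3/2}a\,\zeta^{-\theta-k}=\Big(\frac{t_0}{s}\Big)^{k\gamma}\frac1{\ell\sqrt s}\Big(1+\frac{\gamma x}{\ell}\Big)^{-\theta-k}.
$$
Here we used $\gamma(\theta-1)=\frac12$. Note that $c_*\psi_0=f_*$ at $t=t_0$. Differentiation and integration give
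$$
-L\psi_k=\partial_x^2\psi_k=d_k\,\ell^{-2}(s/t_0)^{2\gamma}\,\psi_{k+2}\le d_k\,\ell^{-2}\psi_k, \tag{7}
$$
$$
\int_0^\infty x\,c_*\psi_k\,dx=m_k\,(t_0/s)^{k\gamma}\,\bar n,\qquad \bar n:=\frac{N_*\ell}{\sqrt s}, \tag{8}
$$
where $d_k=\gamma^2(\theta+k)(\theta+k+1)$ and $m_k=\frac{(\theta-1)(\theta-2)}{(\theta+k-1)(\theta+k-2)}$. In particular $m_0=1$.

**Two ODEs.** Put
$$
u=\frac\ell s,\qquad v=\frac ts,\qquad w=\frac n{\bar n},\qquad q=\frac1{w^2+\bar n^{-2}},\qquad \rho=\log\frac s{t_0}.
$$
Then
$$
N=N_*\,w\,u\,v^{-1/2}. \tag{9}
$$
Since $\beta=(1-\gamma)N_*^2$, we have $b\ell^2/s=(1-\gamma)\bar n^2/(1+n^2)=(1-\gamma)q$. Also $\frac{d}{d\rho}=\ell\frac d{dt}$. So (6) becomes
$$
\frac{du}{d\rho}=(1-\gamma)(q-u),\qquad \frac{dv}{d\rho}=u-v,
$$
with $u=v=1$ at $\rho=0$. Regarding $u,v,q$ as functions of $\rho$, we obtain
$$
\begin{aligned}
u(\rho)-1&=(1-\gamma)\int_0^\rho e^{-(1-\gamma)(\rho-\xi)}\big(q(\xi)-1\big)\,d\xi,\\
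v(\rho)-1&=\int_0^\rho e^{-(\rho-\xi)}\big(u(\xi)-1\big)\,d\xi.
\end{aligned} \tag{10}
$$

## 3. The barrier

We use the maximum principle in the following form: if $z$ is regular, $Lz\le0$, and $z\le0$ at $t=t_0$ and at $x=0$, then $z\le0$.

The unbounded drift causes no difficulty here. For $h>0$, the function $Z=(z-h)_+$ vanishes near $x=0$ and is a weak subsolution, because $b\ge0$. Testing with $e^{-x}$ gives $\frac d{dt}\int Ze^{-x}\le\int(2-bx)Ze^{-x}\le2\int Ze^{-x}$, so $Z=0$.

Let $\varepsilon\gamma\le\frac12$. We work on an interval $[t_0,T]$ on which
$$
\tfrac12\le u,v,w\le2. \tag{B}
$$
There $\ell\asymp s\asymp t$, $\ n\asymp\bar n\asymp\sqrt t$ and $0<b\le C/t$. No constant will depend on $T$. Put
$$
\omega(t)=t_0^{1-2\gamma}t^{2\gamma-2},\qquad E(x,t)=\delta\,t_0^{3/2}t^{-1}e^{-x/2}.
$$
Since $\gamma<\frac12$ and $\delta\ge t_0^{-1/2}$, and by (7),
$$
\int_{t_0}^\infty\omega\,dt=\frac1{1-2\gamma},\qquad \omega\ge \frac{t_0}{t^2},\qquad E\ge\frac{t_0}{t}e^{-x/2},\qquad \partial_x^2\psi_k\asymp\frac{\omega}{t_0}\psi_{k+2}\quad(k=0,2). \tag{11}
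$$

**Lemma.** *Assume (B) and that $t_0$ is large. Let $\Psi=\delta\psi_\varepsilon+t_0^{-1}\psi_k$ with $k\in\{2,4\}$. Suppose that $g$ is regular, that $|Lg|\le K(\omega\Psi+E)$, and that $|g|\le K(\Psi+E)$ at $t=t_0$ and at $x=0$. Then $|g|\le CK(\Psi+E)$ for $t_0\le t\le T$.*

The case $k=4$ is needed only for Theorem B.

*Proof.* We have $1/t\le\frac1{16}$ and $bx/2\le Cx/t\le\frac1{16}+C(x/t)^5$. Therefore
$$
LE=\Big(\frac14-\frac1t+b-\frac{bx}2\Big)E\ge\frac18E-C\Big(\frac xt\Big)^5E.
$$
Since $\varepsilon\gamma\le\frac12$ and $\ell\ge t_0\ge1$, we have $\psi_\varepsilon\ge c\,t^{-2}(1+x)^{-\theta-\varepsilon}$. Hence
$$
(x/t)^5E\le\delta\,t^{-4}x^5e^{-x/2}\le C\delta\,t^{-4}(1+x)^{-\theta-\varepsilon}\le Ct^{-2}\Psi.
$$
By (7), $L\Psi\ge-Ct^{-2}\Psi$. So by (11), for large $t_0$ the function
$$
W=\Big(1+\int_{t_0}^t\omega\Big)\Psi+E
$$
satisfies $\Psi+E\le W\le C(\Psi+E)$ and
$$
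LW\ge(\omega-Ct^{-2})\Psi+\tfrac18E\ge\tfrac18(\omega\Psi+E).
$$
Apply the maximum principle to $\pm g-8KW$. ∎

## 4. Proof of Theorem A

At $t=t_0$ we have $u=v=1$, and (H) gives $|w-1|\le C\delta$. So for small $\delta$, (B) holds on some interval $[t_0,T]$ with $T>t_0$. Consider any such interval.

**Step 1: comparison.** Let $g=f-c_*\psi_0-\mu e^{-x}$ and $\Psi=\delta\psi_\varepsilon+t_0^{-1}\psi_2$. Then
$$
Lg=c_*\partial_x^2\psi_0-\mu b(1-x)e^{-x}. \tag{12}
$$
By (11), the two terms are bounded in absolute value by $C\omega\Psi$ and $CE$. At $x=0$ we have $|g|=c_*\psi_0\le Ct^{-3/2}\le CE$. At $t=t_0$, (H) and (11) give $|g|\le\delta\psi_\varepsilon+(1+\mu)E$. The Lemma yields
$$
|f-c_*\psi_0-\mu e^{-x}|\le C(\Psi+E). \tag{13}
$$
Multiply by $x$, integrate using (8), and divide by $\bar n\asymp\sqrt t$. Since $t^{-1/2}\le t^{-\varepsilon\gamma}\le\Delta$, this gives
$$
|w-1|\le C\big(t^{-1/2}+\Delta+\delta(t_0/t)^{3/2}\big)\le C\Delta. \tag{14}
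$$

**Step 2: the moment.** By (14) and $\bar n^{-2}\le C/t\le C\Delta$,
$$
|q-1|\le C\Delta\asymp\delta e^{-\varepsilon\gamma\rho}+t_0^{-1}e^{-2\gamma\rho}.
$$
If $\varepsilon\le2$, absorb the second exponential into the first. In all cases, each remaining decay rate $\alpha$ satisfies $\alpha\le\varepsilon\gamma<1-\gamma$. Now apply
$$
\int_0^\rho e^{-\lambda(\rho-\xi)}e^{-\alpha\xi}\,d\xi\le\frac{e^{-\alpha\rho}}{\lambda-\alpha}\qquad(\alpha<\lambda)
$$
to the two formulas in (10), one after the other. We get
$$
|u-1|+|v-1|+|w-1|\le C\Delta\le2C\delta. \tag{15}
$$
Choose $\delta_*$ so that the right side is at most $\frac14$. Then (15) strictly improves (B). By continuity, (B), (13) and (15) hold for all $t\ge t_0$. Estimate (4) follows from (9).

**Step 3: the profile.** We have
$$
\frac{c_*\psi_0}{f_*}=\frac{v^{3/2}}{u}\left(\frac{1+\gamma x/t}{1+\gamma x/\ell}\right)^{\theta},
$$
and the fraction in parentheses lies between $1$ and $\ell/t=u/v$. So (15) gives $|c_*\psi_0-f_*|\le C\Delta f_*$. Also $\Psi\le C\Delta\psi_0\le C\Delta f_*$. Inserting these bounds in (13) proves (5).

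Finally, we claim that
$$
e^{-x/2}\le Ct^{3/4}(e^{-x}+f_*)\qquad(x\ge0).
$$
For $x\le t$ this follows from $f_*\ge ct^{-3/2}$ and $2t^{-3/4}e^{-x/2}\le e^{-x}+t^{-3/2}$. For $x\ge t$ it follows from $f_*\ge c\,t^{\theta-3/2}x^{-\theta}\ge c\,e^{-x/2}$. Hence (5) gives
$$
\sup_{x\ge0}\frac{|f-f_*-\mu e^{-x}|}{e^{-x}+f_*}\le C\Delta(t)+C\delta\,t_0^{3/2}t^{-1/4}\longrightarrow0.
$$
This proves Theorem A. ∎

## 5. Sharpness: proof of Theorem B

Here $\varepsilon>2$, so $\gamma<\frac14$. By Section 4, (B) and (15) hold for all times. We isolate the leading effect of diffusion by setting
$$
\sigma(t)=d_0\int_{t_0}^t\ell^{-2}(s/t_0)^{2\gamma}\,dt'.
$$
By (7), $\partial_x^2\psi_0=\sigma'\psi_2$. Since $\sigma'\asymp\omega/t_0$, the function $\sigma$ increases to a limit $\sigma_\infty\asymp t_0^{-1}$.

Let $\tilde g=g-c_*\sigma\psi_2$. By (12),
$$
L\tilde g=c_*\sigma\,\partial_x^2\psi_2-\mu b(1-x)e^{-x},
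$$
so $|L\tilde g|\le C(\omega t_0^{-1}\psi_4+E)$ by (11). Moreover $\tilde g=g$ at $t=t_0$, and $|\tilde g(0,t)|\le Ct^{-3/2}$. The Lemma with $k=4$ gives
$$
|\tilde g|\le C(\delta\psi_\varepsilon+t_0^{-1}\psi_4+E).
$$
Taking first moments as in (14), we find
$$
w-1=m_2\,\sigma\,e^{-2\gamma\rho}+O\big(e^{-\varepsilon\gamma\rho}+e^{-4\gamma\rho}\big).
$$

Put $\kappa=m_2\sigma_\infty\asymp t_0^{-1}$. As $\rho\to\infty$ we have $e^{2\gamma\rho}(w-1)\to\kappa$. Since $\bar n^{-2}=O(e^{-\rho})$, it follows that $e^{2\gamma\rho}(q-1)\to-2\kappa$. Because $2\gamma<1-\gamma$, dominated convergence in (10), in the variable $\rho-\xi$, gives
$$
e^{2\gamma\rho}(u-1)\to U:=-\frac{2(1-\gamma)\kappa}{1-3\gamma},\qquad e^{2\gamma\rho}(v-1)\to\frac U{1-2\gamma}.
$$
By (9),
$$
e^{2\gamma\rho}\Big(\frac N{N_*}-1\Big)\to\kappa+U-\frac U{2(1-2\gamma)}
=\kappa\left(1-\frac{(1-\gamma)(1-4\gamma)}{(1-2\gamma)(1-3\gamma)}\right)
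=\frac{2\gamma^2\kappa}{(1-2\gamma)(1-3\gamma)}.
$$
This limit is positive and comparable to $t_0^{-1}$. Since $t/t_0=ve^\rho$ and $v\to1$, the theorem follows. ∎

For example, take $\gamma=\frac16$, $\varepsilon=3$ and $f(\cdot,t_0)=f_*(\cdot,t_0)$ with $t_0$ large. All hypotheses of [1, Theorem 1.3] hold, and (2) would give $N-N_*=O(t^{-1/2})$. In fact $N-N_*$ is asymptotic to a positive multiple of $t^{-1/3}$.

## 6. The transport problem: proof of Theorem C

The identities (6)–(10) are unchanged, and an explicit formula replaces the Lemma. Let
$$
r=e^{\gamma\rho},\qquad X=\frac{t_0(\zeta-1)}{\gamma}=ax+\frac{t_0(r-1)}{\gamma}.
$$
By Section 2, $f(x,t)=a\,f(X,t_0)$, and the same formula holds for each $\psi_k$. Since $t_0\ge2\gamma$, (H) gives
$$
|f-c_*\psi_0|\le\delta\psi_\varepsilon+\delta\,t_0^{1/2}e^{1-r}\,a\,e^{-ax/2}. \tag{16}
$$
The last term has first moment
$$
4\delta\,t_0^{1/2}e^{1-r}a^{-1}=4N_*^{-1}\delta\,r^{\theta-2}e^{1-r}\,\bar n\le C\delta\,r^{-\varepsilon}\bar n.
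$$
Together with (8), this yields $|w-1|\le C\delta e^{-\varepsilon\gamma\rho}$.

Now put $\Delta=\delta(t_0/t)^{\varepsilon\gamma}$. Under (B) we have $|w-1|\le C\Delta$ and $\bar n^{-2}\le C/t\le C\Delta$. Step 2 of Section 4 used only these two bounds and $\varepsilon\gamma<1-\gamma$. It therefore gives (15) for all times, and hence (2).

As in Step 3, $|c_*\psi_0-f_*|+\delta\psi_\varepsilon\le C\Delta f_*$. The last term of (16) is $o(t^{-3/2})$ uniformly in $x$, because $a\le1$ and $r\asymp(t/t_0)^\gamma$. Hence $t^{3/2}\sup_x|f-f_*|\to0$. ∎
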